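\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf Conservation and immediate loss of Gibbsianness\\
for infinite-range interactions and flip rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract:}
Ising spins on $\Z^d$ start in a Gibbs measure $\nu$ and flip with strictly positive translation-invariant rates. We assume neither finite range nor reversibility. We ask only that the terms of the interaction be summable with weight $|A|^\alpha$, and those of the rates with weight $|A|^\beta$, where $|A|$ is the number of spins in a term. For the law $\nu S(t)$ at time $t$ we prove:\\
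(1) If $\alpha\ge1/2$ and $\beta\ge3/2$, then $\nu S(t)$ is Gibbs for small $t$, at all temperatures.\\
(2) For the same exponents and high temperatures, $\nu S(t)$ is Gibbs for all $t$.\\
(3) If $\alpha<1/2$, then Gibbsianness can be lost immediately, even at arbitrarily high temperature and under independent flips.\\
(4) If $\beta<3/2$, then Gibbsianness can be lost immediately, even from a product measure and under arbitrarily weakly interacting rates.\\
Both exponents are therefore optimal.
\end{quote}

\section{Introduction}

A spin system that is suddenly heated or cooled passes through a family of non-equilibrium states, and one would like to describe each of them by an effective interaction. Van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR} showed that this is possible for a short time at any temperature, and for all time if the initial state and the dynamics both have high temperature. They also showed that a heated low-temperature Ising model loses the Gibbs property later on, and may recover it. Their interactions and rates have finite range. The first of their open problems \cite[Section 7.4]{EFHR} asks what survives without this hypothesis.

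The conservation results have since been extended in several ways; see \cite{ERV} for a survey. Le Ny and Redig \cite{LR} proved short-time conservation for general local dynamics and finite-range initial interactions. Maes and Neto\v cn\'y \cite{MN} developed space-time expansions for weakly coupled dynamics, and diffusions are treated by expansions in \cite{DR,RRR}. K\"ulske and Opoku \cite{KO} used Dobrushin's uniqueness theory to allow general spins and interactions that are summable with weight $|A|$, for dynamics acting independently on the sites. Immediate loss is known for the continuum Widom--Rowlinson model \cite{JK}, which has a hard core.

In this paper we find the exact exponents at which the conservation results break down. Let $\|U\|_\alpha$ and $\|c\|_\beta$ denote the norms of the initial interaction and of the flip rate, with weights $|A|^\alpha$ and $|A|^\beta$. The diameter of $A$ plays no role. Our results are the following.
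\begin{enumerate}
\item[(1)] If $\|U\|_{1/2}$ and $\|c\|_{3/2}$ are finite, then $\nu S(t)$ is Gibbs for small $t$ (Theorem \ref{short}). In particular, the initial measure and the Glauber dynamics may come from any two absolutely summable pair interactions.
\item[(2)] If $U$ satisfies the high-temperature condition of \cite{EFHR} with $|A|-1$ replaced by $\sqrt{|A|-1}$, and $c$ is close in $\|\cdot\|_{3/2}$ to an independent rate, then $\nu S(t)$ is Gibbs for all $t$ (Theorem \ref{high}).
\item[(3)] For $\alpha<1/2$ there are interactions with $\|U\|_\alpha$ arbitrarily small whose Gibbs measures become non-Gibbs at once under independent flips (Theorem \ref{loss}).
\item[(4)] For $1\le\beta<3/2$ there are rates with $\|c-1\|_\beta$ arbitrarily small that make the uniform product measure non-Gibbs at once (Theorem \ref{loss}).
\end{enumerate}
Thus, for $\alpha\ge0$ and $\beta\ge1$, {\it each of the two conservation theorems holds throughout the class with exponents $(\alpha,\beta)$ if and only if $\alpha\ge1/2$ and $\beta\ge3/2$}.

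As in \cite{EFHR,LR}, we use Girsanov's formula to describe the trajectories that end in a given configuration. In place of an expansion we use a recursion over systems with more and more frozen sites, in the spirit of Weitz \cite{W}. Orthogonality of martingale increments then produces the square root. A related gain from square summability is known for $g$-measures \cite{JO}. The main difficulty is that a frozen trajectory with many flips couples its neighbors strongly, so that the recursion does not contract in the worst case. We control this by a supermartingale, built on a moment bound of the kind introduced by Dobrushin \cite{D}. The counterexamples use majorities on a sequence of scales, an idea due to Bramson and Kalikow \cite{BK}. That many-body terms can cause singularities at high temperature goes back to \cite{DM}.

Section \ref{S2} fixes the notation. Section \ref{S3} contains the variance bound and the resulting criterion for Gibbsianness. We apply it to small times in Section \ref{S4} and to high temperatures in Section \ref{S5}. The counterexamples are in Section \ref{S6}, and Section \ref{S7} discusses what remains open.

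\section{Notations and definitions}\label{S2}

\subsection{Configurations and interactions}

Let $\Omega=\{-1,+1\}^{\Z^d}$ with $d\ge1$. We write $\si^x$ for $\si$ flipped at $x$, and $\tau_x\si(y)=\si(x+y)$. The initial interaction $U=(U_A)$ is translation invariant, and $U_A$ depends on the spins in the finite set $A$. Put
\[
\|U\|_\alpha=\sum_{A\ni0}|A|^\alpha\|U_A\|_\infty,\qquad \osc U_A=\max U_A-\min U_A .
\]
We always assume $\|U\|_0<\infty$. The initial measure $\nu$ is any element of the set $\cG(U)$ of Gibbs measures for $U$.

\subsection{Dynamics}

For a function $f$ on $\Omega$ let
\[
\|f\|_\beta=\inf\sum_{A\ni0}|A|^\beta\|f_A\|_\infty ,
\]
where the infimum runs over all decompositions $f=\sum_{A\ni0}f_A$ with $f_A$ depending on the spins in $A$. Let $\cA_\beta$ be the space on which this norm is finite. Since $|A\cup A'|\le|A||A'|$ for sets containing $0$, it is a Banach algebra. Local functions are dense in it, so every character of its complexification is evaluation at a configuration. By Gelfand theory, the logarithm of a strictly positive element of $\cA_\beta$ is again in $\cA_\beta$.

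The spin at $x$ flips at rate $c(\tau_x\si)$, where $c\in\cA_1$ is strictly positive. For instance, the Glauber rate used in \cite{EFHR},
\begin{equation}\label{glauber}
c(\si)=\exp\Big(\tfrac12\sum_{A\ni0}[U'_A(\si)-U'_A(\si^0)]\Big),
\end{equation}
belongs to $\cA_\beta$ whenever $\|U'\|_\beta<\infty$. We have $\sum_y\sup_\si|c(\si^y)-c(\si)|\le2\|c\|_1$. Hence the rates generate a Feller semigroup $S(t)$, and $S_\La(t)\to S(t)$ strongly as $\La\uparrow\Z^d$, where $S_\La(t)$ lets only the spins in the finite set $\La$ flip \cite[Section I.3]{L}.

\subsection{Gibbsian and non-Gibbsian measures}\label{S2.3}

As in \cite{EFHR}, a measure is {\it Gibbs} if it is a Gibbs measure for some interaction $V$ with $\sum_{A\ni x}\|V_A\|_\infty<\infty$ for every $x$. By the theorem of Kozlov and Sullivan \cite{K,S} (see \cite[Section 2.4]{EFHR}), $\mu$ is Gibbs if and only if each Radon--Nikod\'ym (RN) derivative $d\mu^x/d\mu$ has a continuous version. Here $\mu^x$ is the law of $\si^x$ under $\mu$.

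If $\mu$ is Gibbs, $Q$ is finite, $\eta^n\to\eta$ and $\La_n\uparrow\Z^d$, then the conditional law $\mu(\si_Q=\cdot\mid\eta^n_{\La_n\setminus Q})$ has a limit that depends only on $\eta$. Our counterexamples violate this property.

\section{General facts}\label{S3}

\subsection{Path-space representation of the RN-derivative}

Let $c^0>0$ be a rate that depends on $\si(0)$ only. Choose decompositions $c-c^0=\sum_{A\ni0} c_A$ and $\log(c/c^0)=\sum_{A\ni0}\varphi_A$, and put
\[
\Gamma_\beta=\sum_{A\ni0}|A|^\beta\big(\|c_A\|_\infty+\|\varphi_A\|_\infty\big).
\]
If $c\in\cA_\beta$, we can arrange $\Gamma_\beta<\infty$. For a trajectory in which $\omega_z$ is the set of flip times at $z$, let
\begin{equation}\label{H}
H=\sum_{A\cap\La\ne\emptyset}U_A(\si_0)+\sum_{z\in\La}\sum_{A\ni0}
\Big[\int_0^tc_A(\tau_z\si_s)\,ds-\sum_{s\in\omega_z,\,s\le t}\varphi_A(\tau_z\si_{s-})\Big].
\end{equation}
Put $Z_\La(\eta)=\E^0[e^{-H};\,\si_t=\eta]$. Under $\E^0$ the spins in $\La$ start from the uniform law and flip independently at rate $c^0$, while the other spins stay equal to $\eta$. The DLR equations and Girsanov's formula give
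\begin{equation}\label{RN}
\frac{d(\nu S_\La(t))^x}{d(\nu S_\La(t))}(\eta)=\frac{Z_\La(\eta^x)}{Z_\La(\eta)},\qquad x\in\La .
\end{equation}

\subsection{Systems with loads}\label{S3.2}

The last term in \eqref{H} is unbounded, but it is controlled by the number of flips at the single site $z$. We now isolate this structure.

Let $X$ be a countable set, divided into {\it spin sites} and {\it path sites}. Each $i$ in a countable set $\cI$ has a finite non-empty set $A_i\subset X$, a weight $w_i\ge0$, and an {\it owner} $z_i$. The owner is either a path site in $A_i$ or the symbol $*$ (no owner). We write $i\ni x$ for $x\in A_i$. We assume that $\sum_{i\ni x}w_i$ is bounded on $X$, and that it is at most $g$ at path sites. We also fix a non-negative matrix $(a_{xz})$, with row and column sums at most $a\in(0,1/256]$, such that
\begin{equation}\label{a0}
a_{xz}\ge\sum_{i\ni x:\ z_i=z}w_i .
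\end{equation}
Finally, fix $\Theta\ge0$.

A {\it model} consists of a finite set $X_0\subset X$, standard probability spaces $(E_x,\lambda_x)$ with {\it loads} $N_x:E_x\to[0,\infty)$ for $x\in X_0$, and functions $\Phi_i$ of the coordinates $\omega_x$, $x\in A_i\cap X_0$. We require the following.
\begin{itemize}
\item At a spin site, $E_x=\{-1,+1\}$ and $N_x=0$.
\item At a path site, $\lambda_x(e^{2N_x})\le2$, the load is minimal at some point $o_x$, and $N_x\ge\Theta$ off $o_x$.
\item $\Phi_i=0$ if $A_i\cap X_0=\emptyset$. With $N_z=0$ for $z\notin X_0$, including $z=*$,
\begin{equation}\label{Phi}
|\Phi_i|\le\tfrac12w_i(1+N_{z_i}).
\end{equation}
\end{itemize}
The model has Hamiltonian $H=\sum_i\Phi_i$ and law $\rho\propto e^{-H}\lambda$, where $\lambda=\bigotimes_x\lambda_x$. The bound $|H|\le\mathrm{const}+a\sum_zN_z$ justifies all integrations and differentiations below.

A {\it freezing} $\pi$ assigns to some sites $z\in X_0$ a finitely supported probability measure $\pi_z$ on $E_z$. At a frozen site, $N_z$ denotes the maximal load on the support of $\pi_z$. Let $f^\pi$ be $f$ integrated over the frozen coordinates against $\bigotimes_z\pi_z$, and let $\rho^\pi\propto e^{-H^\pi}\lambda$ be the resulting law of the free coordinates. Then $\Phi_i^\pi$ still satisfies \eqref{Phi}. Conditioning $\rho^\pi$ on $\omega_y=\xi$ amounts to freezing $y$ at $\delta_\xi$.

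Put $g'=g+1$. Define $\ell=\ell(\pi)$ by $\ell_z=N_z$ at frozen path sites, by
\[
\ell_y=g'+\sum_za_{yz}\ell_z\quad\text{at free path sites }y\in X_0,
\]
and by $\ell_z=0$ otherwise. This linear system has a unique solution, which is non-negative. If all frozen loads vanish, then $\ell\le2g'$.

A {\it sampling process} freezes a deterministic list of sites, one after another. A spin site may be frozen in any way. At a path site $y$ we draw $\xi$ from the current marginal law of $\omega_y$, and freeze $y$ at $s\delta_\xi+(1-s)\delta_{o_y}$ for some $s\in(0,1]$. The new load is then $N_y(\xi)$.

\begin{lemma}\label{loads}
{\rm(a)} For every $\pi$ and $y$, we have $\rho^\pi(e^{N_y})\le e^{\ell_y(\pi)}$ and $\|1+N_y\|_{L^2(\rho^\pi)}\le1+\ell_y(\pi)$.

{\rm(b)} Let $\pi_0,\dots,\pi_k$ be fixed stages of a sampling process started from $\pi$. If the deterministic vectors $\theta^j\ge0$ satisfy $\sum_j\theta^j_z\le1/2$ for every $z$, then
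\[
\E\exp\Big(\sum_j\theta^j\cdot\ell(\pi_j)\Big)\le\exp\Big(\sum_j\theta^j\cdot\ell(\pi)\Big).
\]
\end{lemma}

\begin{proof}
(a) Only free path sites $y$ need an argument. The terms containing $y$ have total absolute value at most $\frac12(M+N_y)$, where $M=g+\sum_{z\ne y}a_{yz}N_z$. By Jensen's inequality,
\[
\rho^\pi(e^{N_y}\mid\text{other coordinates})\le e^M\lambda_y(e^{3N_y/2})\,\lambda_y(e^{N_y/2})\le2e^M .
\]
Put $u_z=\log\rho^\pi(e^{N_z})<\infty$. H\"older's inequality gives $u_y\le g'+\sum_za_{yz}u_z$, and iteration gives $u\le\ell$. The second bound follows because $(1+\log v)^2$ is concave on $[1,\infty)$.

(b) Freezing a spin site leaves $\ell$ unchanged. Freezing a path site $y$ adds $(N_y(\xi)-\ell_y)h$ to $\ell$, where $h_y=1$, $h_z=\sum_{z'}a_{zz'}h_{z'}$ at the remaining free path sites, and $h=0$ elsewhere. We have $h\ge0$, and the column sums give $\sum_zh_z\le1+a\sum_zh_z$, so $\sum_zh_z\le2$. If $0\le\theta\le1/2$, then $\theta\cdot h\in[0,1]$. By (a) and Jensen's inequality, $e^{\theta\cdot\ell}$ is therefore a supermartingale. Apply this backwards from the last stage, with $\theta=\theta^k$, $\theta^k+\theta^{k-1}$, and so on.
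\end{proof}

\subsection{A variance bound}

Put $n_i=|A_i|-1$ and $B_x=\sum_{i\ni x}w_i\sqrt{n_i}$. Let $D=8e^{1+g'/4}$. Let $v_x=1/4$ at spin sites and $v_x=e^{g'/2-\Theta/4}$ at path sites. We say that the weights are {\it contracting} if
\begin{equation}\label{contr}
a_{xz}\ge\sum_{i\ni x:\ z_i=z}w_i\sqrt{|A_i|}
\qquad\text{and}\qquad
e^{4(g'+D)\sqrt a}\,\sup_xv_x\max\{a,B_x^2\}<1 .
\end{equation}

\begin{proposition}\label{var}
For contracting weights there are uniformly bounded numbers $\epsilon_x(J)$, $x\in X$, $J\subset\cI$, with $\epsilon_x(J)\to0$ as $J\downarrow\emptyset$, such that the following holds in every model. If $F=\sum_{i\in J}F_i$, where $F_i$ depends on $\omega_{A_i}$, vanishes if $A_i\cap X_0=\emptyset$, and satisfies $|F_i|\le w_i(1+N_{z_i})$, then
\[
\Var_\rho\big(\rho(F\mid\omega_A)\big)\le\sum_{x\in A}\epsilon_x(J)\qquad\text{for all finite }A\subset X .
\]
\end{proposition}

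\begin{proof}
Choose $\gamma\in(0,1]$ so small that, with $K_x=\max\{\sqrt a,\sum_{i\ni x}w_i(\gamma+\sqrt{n_i})\}$,
\[
q:=e^{4(g'+D)\sqrt a}\sup_xv_xK_x^2<1 .
\]

\noindent{\bf I: The recursion.}
Let $m(\pi)=\rho^\pi(F^\pi)$. For a free site $x$, let $V_x(\pi)$ be the variance of $m(\pi,\delta_{\omega_x})$ under $\rho^\pi$. For all other sites put $V_x(\pi)=0$. Fix an order on $X$. Orthogonality of martingale increments gives
\begin{equation}\label{chain}
\Var_{\rho^\pi}\big(\rho^\pi(F^\pi\mid\omega_A)\big)=\sum_{y\in A}\E\,V_y(\pi^{A,y}),
\end{equation}
where $\pi^{A,y}$ extends $\pi$ by freezing the free sites of $A$ that precede $y$ at sampled values.

Let $x$ be free. If $x$ is a spin site, put $\xi=+1$, $o_x=-1$ and $\chi=1/4$. If $x$ is a path site, draw $\xi$ from its marginal and put $\chi=1\{\xi\ne o_x\}$. In both cases let $\pi'=(\pi,s\delta_\xi+(1-s)\delta_{o_x})$, with $s$ uniform on $(0,1)$. Then
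\[
V_x(\pi)\le\E\big[\chi\,(m(\pi,\delta_\xi)-m(\pi,\delta_{o_x}))^2\big]\le\E\big[\chi\,(\partial_sm(\pi'))^2\big].
\]
With $\Delta f=f^{(\pi,\delta_\xi)}-f^{(\pi,\delta_{o_x})}$ we have
\[
\partial_sm(\pi')=\rho^{\pi'}(\Delta F)-\sum_{i\ni x}\Cov_{\rho^{\pi'}}(F^{\pi'},\Delta\Phi_i).
\]
Put $L_i=1+\ell_{z_i}(\pi')$. The function $\Delta\Phi_i$ depends on the free sites of $A_i\setminus\{x\}$, and has $L^2$-norm at most $w_iL_i$ by Lemma \ref{loads}(a). Thus, by \eqref{chain},
\[
|\partial_sm(\pi')|\le\sum_{i\ni x}w_iL_i\Big(2\cdot1_J(i)+\Big[\sum_{y\in A_i\setminus\{x\}}\E\big(V_y((\pi')^{A_i,y})\mid\pi'\big)\Big]^{1/2}\Big).
\]
Let $W=\sum_{i\ni x}w_iL_i(\gamma+\sqrt{n_i})$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{rec}
V_x(\pi)\le\E\Big[\chi W\sum_{i\ni x}w_iL_i\Big(\frac4\gamma1_J(i)+\frac1{\sqrt{n_i}}\sum_{y\in A_i\setminus\{x\}}V_y((\pi')^{A_i,y})\Big)\Big],
\end{equation}
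where the last term is absent if $n_i=0$.

Start from \eqref{chain} with the empty freezing and iterate \eqref{rec}. This terminates, because each step freezes a site of $X_0$. A {\it walk} is a sequence $(x_0,i_0,\dots,x_k,i_k)$ with distinct $x_j$, such that $x_j\in A_{i_j}$ and, for $j<k$, $x_{j+1}\in A_{i_j}$. The term of \eqref{chain} belonging to $x\in A$ is at most
\begin{equation}\label{walks}
\frac4\gamma\sum_{\text{walks}:\ x_0=x,\ i_k\in J}w_{i_k}\prod_{j<k}\frac{w_{i_j}}{\sqrt{n_{i_j}}}\;\E\prod_{j\le k}\chi_jW_jL_{i_j}.
\end{equation}
For a fixed walk, the expectation refers to a sampling process, and the $j$-th factors are evaluated at the stage $\pi_j$ at which $x_j$ has just been frozen. Walks that reach a site which is not free contribute zero.

\medskip\noindent{\bf II: Averaging over the loads.}
Fix a walk, and for $z\ne*$ let $m_z=\#\{j:z_{i_j}=z\}$. We use three bounds:
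\begin{align*}
\chi_j&\le e^{-\Theta/4}\exp\big(\ell_{x_j}(\pi_j)/4\big)&&\text{if $x_j$ is a path site},\\
L_{i_j}&\le8m_z\exp\big(\ell_z(\pi_j)/(8m_z)\big)&&\text{if }z_{i_j}=z\ne*,\\
W_j&\le K_{x_j}+2\sum_za_{x_jz}\ell_z(\pi_j)\le K_{x_j}\exp\Big(\frac2{\sqrt a}\sum_za_{x_jz}\ell_z(\pi_j)\Big).
\end{align*}
Since the $x_j$ are distinct, the coefficients of any one site in these exponents add up to at most $\frac14+\frac18+2\sqrt a\le\frac12$. We may therefore apply Lemma \ref{loads}(b), with $\ell\le2g'$ at the start. Using also $m^m\le e^mm!$, we obtain
\begin{equation}\label{avg}
\E\prod_{j\le k}\chi_jW_jL_{i_j}\le\prod_{j\le k}v_{x_j}K_{x_j}e^{4g'\sqrt a}R_j(i_j).
\end{equation}
Here $R_j(i)=1$ if $z_i=*$, and $R_j(i)=D\,(1+\#\{j'<j:z_{i_{j'}}=z_i\})$ otherwise.

\medskip\noindent{\bf III: Summing over the walks.}
Define $\epsilon_x(J)$ as \eqref{walks} with the expectation replaced by the right side of \eqref{avg}, and with the sum taken over all walks in $X$. This does not depend on the model. By dominated convergence, it suffices to bound $\epsilon_x(\cI)$ uniformly in $x$.

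Given a walk up to $x_j$, put $Y_j=\sum_{i\ni x_j}w_i(\gamma+\sqrt{n_i})R_j(i)$. With $a_{x*}=0$,
\[
Y_j\le K_{x_j}+2D\Big(a+\sum_{j'<j}a_{x_jz_{i_{j'}}}\Big)\le K_{x_j}\exp\Big[\frac{2D}{\sqrt a}\Big(a+\sum_{j'<j}a_{x_jz_{i_{j'}}}\Big)\Big].
\]
Distinctness of the $x_j$ and the column sums give $\sum_{j\le k}\sum_{j'<j}a_{x_jz_{i_{j'}}}\le ka$. Hence every walk satisfies $\prod_{j\le k}Y_j\le\prod_{j\le k}K_{x_j}e^{4D\sqrt a}$. On the other hand, the numbers
\[
\frac{\gamma w_{i_k}R_k(i_k)}{Y_k}\prod_{j<k}\frac{w_{i_j}R_j(i_j)}{\sqrt{n_{i_j}}\,Y_j}
\]
add up to at most one over the walks of non-zero weight with given $x_0$ and $k$, because $i_j$ leaves at most $n_{i_j}$ choices for $x_{j+1}$. Therefore $\epsilon_x(\cI)\le4\gamma^{-2}\sum_{k\ge0}q^{k+1}<\infty$.
\end{proof}

\subsection{Criterion for Gibbsianness of $\nu S(t)$}

Suppose that each site of $X$ lies above a point of $\Z^d$, with finitely many sites above each point. Let $\bar A_i\subset\Z^d$ be the projection of $A_i$.

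\begin{proposition}\label{crit}
Fix $t>0$ and contracting weights. Suppose that for every finite $\La$ there are models $(\Phi_i^\eta)$, $\eta\in\Omega$, on a common product space with common loads, such that $\Phi_i^\eta$ depends on $\eta$ only through $\eta_{\bar A_i}$ and $Z_\La(\eta)=\mathrm{const}\cdot\lambda(e^{-H^\eta})$. Then $\nu S(t)$ is Gibbs.
\end{proposition}

\begin{proof}
Fix $x\in\Z^d$ and let $\cI_x=\{i:x\in\bar A_i\}$, so that $\sum_{i\in\cI_x}w_i\sqrt{|A_i|}<\infty$. Put $G^\eta=\sum_{i\in\cI_x}(\Phi_i^{\eta^x}-\Phi_i^\eta)$. Convex combinations of the interactions of models define models. If $\rho_s^\eta$ has Hamiltonian $H_s^\eta=H^\eta+sG^\eta$, then
\[
\log\frac{Z_\La(\eta^x)}{Z_\La(\eta)}=-\int_0^1\rho_s^\eta(G^\eta)\,ds .
\]
By Lemma \ref{loads}(a) this is bounded by $C\sum_{i\in\cI_x}w_i$, where $C=1+2g'$.

Let $\eta=\eta'$ on a box $\Delta$, and put $J=\{i:\bar A_i\not\subset\Delta\}$. Proposition \ref{var} applies to $F=H_s^{\eta'}-H_s^\eta$. Along the segment from $H^\eta_s$ to $H_s^{\eta'}$, the derivative of the mean of $G^\eta$ is $-\Cov(F,G^\eta)$. Consequently
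\[
|\rho_s^\eta(G^\eta)-\rho_s^{\eta'}(G^{\eta'})|\le C\sum_{i\in\cI_x}w_i\Big(\sum_{y\in A_i}\epsilon_y(J)\Big)^{1/2}+2C\sum_{i\in\cI_x\cap J}w_i .
\]
The right side does not depend on $\La$, and tends to zero as $\Delta\uparrow\Z^d$ by dominated convergence. So the derivatives \eqref{RN} are bounded and equicontinuous, and a subsequence converges uniformly. Since $\nu S_\La(t)\to\nu S(t)$ weakly, the limit is a continuous version of $d(\nu S(t))^x/d(\nu S(t))$.
\end{proof}

\section{Conservation of Gibbsianness for small times}\label{S4}

For small $t$ a site rarely flips. This makes the factor $v_x$ small enough to compensate for interactions of any strength.

\begin{theorem}\label{short}
Let $\|U\|_{1/2}<\infty$ and let $c\in\cA_{3/2}$ be strictly positive. Then there is $t_0=t_0(U,c)>0$ such that $\nu S(t)$ is Gibbs for all $\nu\in\cG(U)$ and all $0\le t\le t_0$.
\end{theorem}

\begin{proof}
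Take $c^0=1$, $0<t\le1$ and $\Theta\ge1$. Let $X=\Z^d$ consist of path sites, and let $X_0=\La$. Under $\lambda_x$, the set $\omega_x$ is a Poisson set of rate one in $(0,t)$. Put $o_x=\emptyset$ and $N_x=\Theta|\omega_x|$. Under $\E^0$ the final configuration is uniform and independent of the flip times. So $Z_\La(\eta)=2^{-|\La|}\lambda(e^{-H})$, with
\[
\si_s(x)=\eta(x)(-1)^{|\omega_x\cap(s,t]|}\qquad(x\in\La).
\]
After subtracting a constant from each $U_A$, the three kinds of terms in \eqref{H} satisfy \eqref{Phi} with the following data:
\begin{equation}\label{table}
\begin{array}{l|ccc}
\text{term}&\text{set}&\text{weight}&\text{owner}\\\hline
\text{initial interaction}&A&\osc U_A&*\\
\text{time integral}&z+A&2\|c_A\|_\infty&*\\
\text{sum over flips}&z+A&2\|\varphi_A\|_\infty/\Theta&z
\end{array}
\end{equation}
A given site lies in $|A|$ translates of $A$. Hence $B_x$ and $\sum_{i\ni x}w_i$ are at most $g=2\|U\|_{1/2}+2\Gamma_{3/2}$, and the first condition in \eqref{contr} can be met with $a=(2\Gamma_{3/2}+1)/\Theta$. Since $g$ does not depend on $\Theta$, we can fix $\Theta$ so large that $a\le1/256$ and the second condition holds. Finally, $\lambda_x(e^{2N_x})=\exp(t(e^{2\Theta}-1))\le2$ for small $t$. Now apply Proposition \ref{crit}.
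\end{proof}

\section{High-temperature dynamics}\label{S5}

For large $t$ we cut the trajectories into pieces of bounded duration. The constant $2$ below is the same as in \cite[Sections 5.2 and 6.3]{EFHR}.

\begin{theorem}\label{high}
Suppose that
\[
\kappa(U):=\sum_{A\ni0}\sqrt{|A|-1}\,\osc U_A<2 ,
\]
and let $c^0>0$ depend on $\si(0)$ only. Then there is $\delta=\delta(U,c^0)>0$ such that, if $\|c-c^0\|_{3/2}\le\delta$, the measure $\nu S(t)$ is Gibbs for all $\nu\in\cG(U)$ and all $t\ge0$.
\end{theorem}

\begin{proof}
The power series of the logarithm allows us to take $\Gamma_{3/2}=O(\delta)$. Let $p_s$ be the transition matrix of a single spin with rate $c^0$, and let $p_\infty$ be its stationary law. Fix $T$ so large that the oscillation $h$ of $\log(p_T(u,u')/p_\infty(u'))$ satisfies $\kappa(U)+2h<2$. Cut $[0,t]$ at $0=s_0<\dots<s_m=t$ into intervals of length $T$, except that the last may be shorter.

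For every $x\in\Z^d$ and $k<m$ we introduce a spin site and a path site; those with $x\in\La$ form $X_0$. The spin site carries $\si_{s_k}(x)$, with the uniform reference law. The path site carries four independent $c^0$-bridges on $[s_k,s_{k+1}]$, one for each pair of endpoints. Together with $\si_t=\eta$, these variables determine a trajectory: on each interval we use the bridge with the right endpoints.

The load of a path site is the total number of flips in its four bridges, divided by a constant $M$. For $s\le T$, the probability of $n$ flips in time $s$ is at most $(s\max c^0)^n/n!$. The diagonal entries of $p_s$ are bounded below, and the other entries are at least a constant times $s$. So the flip numbers of the bridges have bounded exponential moments, and we can choose $M=M(T,c^0)$ with $\lambda_x(e^{2N_x})\le2$. We take $\Theta=0$.

Up to a constant factor, $Z_\La(\eta)$ is the partition function for \eqref{H} plus the terms
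\[
-\log p_{s_{k+1}-s_k}\big(\si_{s_k}(x),\si_{s_{k+1}}(x)\big),\qquad x\in\La,\ k<m .
\]
For $k<m-1$ such a term splits, up to a constant, into a two-site term of weight $h$ and a one-site term. For $k=m-1$ it is a one-site term, since $\eta$ is fixed. One-site terms do not contribute to $B_x$, and their weights are bounded for fixed $t$. The term $U_A$ has weight $\osc U_A$ and involves $|A|$ spin sites.

Split the dynamical terms in \eqref{H} according to the time intervals. Each piece involves at most $3|A|$ sites. A time integral has weight $2T\|c_A\|_\infty$. A sum over flips has weight $2M\|\varphi_A\|_\infty$, and is owned by the path site above $z$ for that interval. Each site is involved in pieces from at most two intervals. Therefore, uniformly in $t$ and for small $\delta$, we can take $g=1$ and $a=O(\delta)$, and
\[
B_x=O(\delta)\ \text{ at path sites},\qquad B_x\le\kappa(U)+2h+O(\delta)\ \text{ at spin sites}.
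\]
For small $\delta$ the weights are contracting for every $t>0$, and Proposition \ref{crit} applies.
\end{proof}

\section{Immediate loss of Gibbsianness}\label{S6}

We now show that neither exponent can be lowered, in either of the two theorems.

\begin{theorem}\label{loss}
There is an absolute constant $t_1>0$ such that the following holds for all $d\ge1$, $0\le\alpha<1/2$ and $\epsilon_0>0$.
\begin{enumerate}
\item There is a translation-invariant $U$ with $\|U\|_\alpha\le\epsilon_0$ such that, for $c\equiv1$ and every $\nu\in\cG(U)$, the measure $\nu S(t)$ is non-Gibbs for all $0<t\le t_1$.
\item There is a strictly positive $c$ with $\|c-1\|_{1+\alpha}\le\epsilon_0$ such that, for the uniform product measure $\nu$, the measure $\nu S(t)$ is non-Gibbs for all $0<t\le t_1$.
\end{enumerate}
\end{theorem}

Both examples pass a weak signal down a hierarchy of blocks and amplify it by majority votes. The signal is stored in the parity of a block, which is almost unaffected by terms that see only one of its spins.

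\subsection{Set-up}

Choose an integer $r$ with $r(1-2\alpha)\ge9$, and put
\[
\epsilon=\frac1{r+2},\qquad\gamma=\frac\epsilon{10},\qquad b_k=2\big\lceil e^{(1+\epsilon)^k}\big\rceil,\qquad\delta_k=b_k^{-r},\qquad\kappa_k=b_k^{-r-2}.
\]
Then $b_{k+1}\asymp b_k^{1+\epsilon}$. Call the vectors $10^je_1$, $j\ge0$, {\it generators}. They satisfy no non-trivial linear relation with integer coefficients in $[-9,9]$. Choose pairwise disjoint sets of generators $Q_k,I_k,T_k$, $k\ge1$, with
\[
|Q_k|=b_k,\qquad|I_k|=b_k^{2r+8},\qquad|T_k|=b_k^{2r+12}.
\]
Put $A_k=(T_k+Q_k)\cup(I_k+Q_{k+1})$ and $w_k=\delta_k/|T_k|$. These choices give
\begin{equation}\label{sizes}
|A_k|^{1+\alpha}w_k=O(b_k^{-1}),\qquad|I_{k-1}|\kappa_k^2\asymp b_{k-1}^2,\qquad|I_{k-1}|w_{k-1}\asymp\kappa_k/b_{k-1}.
\end{equation}

Split $Q_k$ into two equal halves. For a translate $Q$ of $Q_k$, record for each half whether its spin sum is positive ($+$) or not ($-$). Define
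\[
\psi_Q(\si)=\prod_{u\in Q}\si(u),\quad 1,\quad -1,\quad 0
\qquad\text{in the cases}\qquad(+,+),\ (+,-),\ (-,+),\ (-,-),
\]
respectively. With $\sgn0=0$, let
\[
f_k=\sgn\Big(\sum_{y\in T_k}\psi_{y+Q_k}\Big)\,\sgn\Big(\sum_{y\in I_k}\psi_{y+Q_{k+1}}\Big).
\]
This function depends on the spins in $A_k$. Fix $k_1$ with $\sum_{k\ge k_1}(|A_k|+1)^{1+\alpha}w_k\le\min\{\epsilon_0,10^{-4}\}$. The two examples are
\begin{align*}
&\text{Case 1:}\quad U_{z+A_k}(\si)=-w_kf_k(\tau_z\si)\quad(z\in\Z^d,\ k\ge k_1),\qquad c\equiv1;\\
&\text{Case 2:}\quad U=0,\qquad c(\si)=1-1\{\si(0)=+1\}\sum_{k\ge k_1}w_kf_k(\si).
\end{align*}
They have the required norms.

Let $A^*=\{0\}\cup\bigcup_kA_k$. We need the following geometric fact:
\begin{equation}\label{geom}
|(z+A^*)\cap(x+Q_k)|\ge2\quad\Longrightarrow\quad z\in x-(T_k\cup I_{k-1}).
\end{equation}
Indeed, suppose that $u-u'=p-p'$ with $u\ne u'$ in $Q_k$ and $p,p'\in A^*$. Comparing coefficients gives $p=u+y$ and $p'=u'+y$ with $y\in T_k\cup I_{k-1}$. For the points $z$ in \eqref{geom}, the set $x+Q_k$ does not contain $z$. It enters exactly one of the functions $f_j\circ\tau_z$, and only through $\psi_{x+Q_k}$.

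\subsection{The bad configuration}\label{S6.2}

Fix $t\in(0,t_1]$, and let $k_0>k_1$ be large, depending on $t$. Put $Y_{k_0}=\{0\}$ and $Y_{k+1}=Y_k-T_k+I_k$. The {\it blocks of level $k$} are the sets $Q=x+Q_k$ with $x\in Y_k$, and the {\it root} is $Q_{k_0}$. The {\it servers} of $Q$ are the points of $x-T_k$. The {\it idle sets} of $Q$ are the sets $x-y+y'+Q_k$ with $y\ne y'$ in $T_k$. Comparing coefficients shows that the blocks are pairwise disjoint, and that blocks, idle sets and servers occupy three disjoint parts of $\Z^d$.

The {\it vote} of a server $z$ of a block $Q$ of level $k$ is $\sgn\sum_{y\in I_k}\psi_{z+y+Q_{k+1}}$. It is a majority among blocks of level $k+1$. If $\psi$ vanishes on the idle sets of $Q$, then
\begin{equation}\label{serve}
f_k(\tau_z\si)=\psi_Q(\si)\times(\text{vote of }z).
\end{equation}

Let $\eta^*$ equal $+1$ on all blocks and servers, and $-1$ elsewhere. For $L>k_0$, define $\eta^{L,\pm}$ by changing $\eta^*$ on the blocks of level $L$ to $\pm1$ on the first half and $\mp1$ on the second. Both sequences tend to $\eta^*$. Let $\La=\La_L\uparrow\Z^d$ be finite and contain all blocks up to level $L$, with their servers and idle sets. We work with $\eta=\eta^{L,+}$. For $\eta^{L,-}$ the same estimates hold with the signs of $\psi$ and of the votes reversed.

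\medskip\noindent{\bf The conditioned law in Case 1.}
Let $\PP$ be the law of $\si_0$ given $\si_t=\eta$ on $\La$. This is $\nu$ tilted by the field $h_t\eta$ on $\La$, where $\tanh h_t=e^{-2t}$. Call $u$ {\it disturbed} if $\si_0(u)\ne\eta(u)$. Call a set {\it calm} if less than a tenth of its sites are disturbed. Given all other spins, a site of $\La$ is disturbed with probability at most $e^{2-2h_t}$. For small $t_1$ we obtain
\begin{equation}\label{calm}
\PP(Y\text{ is not calm})\le e^{-|Y|/20},\qquad Y\subset\La .
\end{equation}

\noindent{\bf The conditioned law in Case 2.}
Run the dynamics in a finite set $\La'\supset\La$ until time $t$. Then let the spins of the root flip independently at rate one until time $2t$. Let $\PP$ be the law of the trajectories, given that $\si_{2t}=+1$ on the root and $\si_t=\eta'$ elsewhere. Here $\eta'$ is any configuration that equals $\eta$ on $\La$. Call $u$ disturbed if $\omega_u\ne\emptyset$.

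This is a model as in Section \ref{S3.2}, with the weights \eqref{table} and $\Theta=1$. The reference law $\lambda_u$ is Poisson on $(0,t)$, or on $(0,2t)$ for sites of the root. Since $\Gamma_1\le3\cdot10^{-4}$, we can take $g=1$ and meet \eqref{a0} with $a=1/256$. So Lemma \ref{loads} applies for $t\le1/20$; it does not require contraction.

We claim that, for $Y\subset\La'$, the density of $\omega_Y$ with respect to $\lambda$ is at most $\prod_{u\in Y}4e^{|\omega_u|}$. Replacing $\omega_Y$ by empty sets changes $H$ by at most $|Y|+\sum_z\theta_z|\omega_z|$, where $\theta_z=\sum_{u\in Y}a_{uz}\le a$. Start Lemma \ref{loads}(b) with $Y$ frozen at empty sets, and sample all other sites. It shows that the density at $\omega_Y$ is at most $\exp((1+4a)|Y|+a\sum_{u\in Y}|\omega_u|)$ times the density at the empty sets. The latter is at most $e^{2t|Y|}$, which proves the claim. Expanding the product, we deduce that for all $\phi_u\ge0$,
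\begin{equation}\label{prod}
\E\prod_{u\in Y}(1+\phi_u(\omega_u))\le\prod_{u\in Y}\big(1+4\lambda_u(e^{|\omega_u|}\phi_u)\big).
\end{equation}

Three consequences will be used. First, all exponential moments of $|\omega_u|$ are uniformly bounded. Second, the number $n$ of disturbed sites in $Y$ satisfies $\E e^n\le e^{Ct|Y|}$ with $C$ absolute, so \eqref{calm} holds for small $t_1$. Third, let $n_J$ count the flips from $+1$ to $-1$ that the servers of a block of level $k$ make during an interval $J$. A server ends at $+1$, so such a flip requires a point of $\omega_u$ in $J$ and at least two points in total. Hence \eqref{prod} gives $\E e^{n_J}\le e^{Ct|J||T_k|}$, and for small $t_1$,
\begin{equation}\label{down}
\PP\big(n_J>|J||T_k|/20\big)\le e^{-|J||T_k|/40}.
\end{equation}

\subsection{Transmission through one level}

Call a quantity {\it negligible} if it is $O(b_k^{-M})$ for every $M$. From now on, constants may depend on $t$ and $r$, but not on $k_0,L,\La,\La',\eta'$, the block, or the time $s$.

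Put $W_k=\{0\}$ in Case 1 and $W_k=[0,t-b_k^{-1+2\gamma}]$ in Case 2. For the root in Case 2 we use $W_{k_0}=[0,t]$ instead. For $k_0<k\le L$, let $p_k$ be the supremum of
\[
\PP(\text{the vote of $z$ at time $s$ is not }+1)
\]
over $s\in W_k$ and over the servers $z$ of blocks of level $k-1$. Let $\cF_Q$ be generated by the spins (Case 1) or the trajectories (Case 2) outside $Q$.

\begin{lemma}\label{step}
Let $k_0$ be large, let $Q=x+Q_k$ be a block of level $k<L$, and let $s\in W_k$. Then $\E(\psi_Q(\si_s)\mid\cF_Q)\ge\kappa_k$, except on an event whose probability is at most $b_k^3p_{k+1}$ plus a negligible term.
\end{lemma}

\begin{proof}
Write $b=b_k$, $\delta=\delta_k$ and $\Pi_s=\prod_{u\in Q}\si_s(u)$. By \eqref{geom}, the conditional law on $Q$ is proportional to $e^GP_0$, where $P_0=\bigotimes_{u\in Q}P_u$ is a product law, and $G$ collects the terms attached to the points $z\in x-(T_k\cup I_{k-1})$. When $Q$ is calm, $\psi_Q(\si_{s'})=\Pi_{s'}\in\{-1,1\}$ at all times. Every function on $\{-1,1\}$ is affine, so on this event
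\[
G=\mathrm{const}+\int\Pi_{s'}\,m(ds')
\]
for an $\cF_Q$-measurable signed measure $m$.

By \eqref{calm} and Markov's inequality, outside an event of negligible probability all idle sets of $Q$ are calm and $\PP(Q\text{ not calm}\mid\cF_Q)\le e^{-b/40}$. Assume this, so that \eqref{serve} holds. We check below that, off further exceptional events, the oscillation of $G$ and the total variation of $m$ are $O(\delta)$, and that $P_0(\Pi_s)$ is negligible. Then $P_0(Q\text{ not calm})$ is negligible too, and expanding the exponential gives
\begin{equation}\label{resp}
\E(\psi_Q(\si_s)\mid\cF_Q)=\int K(s')\,m(ds')+O(\delta^2),\qquad K(s')=P_0(\Pi_s\Pi_{s'}).
\end{equation}

\noindent{\bf Case 1.}
The fields in $P_0$ are at most $h_t+1$ in absolute value, so $|P_0(\Pi_0)|\le\tanh^b(h_t+1)$. The terms in $G$ have total weight $\delta+|I_{k-1}|w_{k-1}=\delta+o(\delta)$. The measure $m$ is an atom at $0$, and $K(0)=1$. Except with probability $b^3p_{k+1}$, at most a fraction $b^{-3}$ of the servers fail to vote $+1$. By \eqref{serve} the atom then has mass $\delta-o(\delta)$, and \eqref{resp} proves the claim.

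\medskip\noindent{\bf Case 2.}
The term attached to $z\in\La'$ is its log-likelihood
\[
\int_0^t(1-c(\tau_z\si_{s'}))\,ds'+\sum_{s'\in\omega_z,\,s'\le t}\log c(\tau_z\si_{s'-}),
\]
and $1/2\le c\le3/2$. For $u\in Q$ put $M_u=4\sum_{j\ge k_1}w_j\sum_{z\in u-A_j}|\omega_z|$. The coefficients in $M_u$ add up to at most one, so its exponential moments are uniformly bounded. We impose the following conditions, which are $\cF_Q$-measurable.
\begin{enumerate}
\item[(i)] $M_u\le\frac\gamma2\log b$ for $u\in Q$, and $|\omega_z|\le\log b$ for $z\in x-I_{k-1}$.
\item[(ii)] The set of servers of $Q$ is calm, and $n_J\le|J||T_k|/20$ for each of the $b^4$ equal subintervals $J$ of $[0,t]$.
\item[(iii)] The time in $W_{k+1}$ during which a server does not vote $+1$, summed over the servers, is at most $b^{-3}|T_k|$.
\end{enumerate}
Conditions (i) and (ii) fail with negligible probability, by the exponential moments, \eqref{calm} and \eqref{down}. Condition (iii) fails with probability at most $b^3p_{k+1}$.

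We first estimate $K$. Up to a constant, the log-density of $P_u$ with respect to $\lambda_u$ is bounded in absolute value by $1+|\omega_u|+M_u$. By (i), the density lies between $C^{-1}b^{-\gamma}e^{-|\omega_u|}$ and $Cb^\gamma e^{|\omega_u|}$. The upper bound shows that $K_u(s')=P_u(\si_s(u)\si_{s'}(u))$ is $Cb^\gamma$-Lipschitz. Applying the lower bound to trajectories with no flip or one flip, we get
\[
|K_u(s')|\le1-C^{-1}b^{-\gamma}|s-s'| .
\]
Hence $K=\prod_uK_u$ is negligible for $|s-s'|\ge b^{-1+2\gamma}$. It is non-negative at smaller distances, since $K_u(s)=1$. So we may replace $K$ in \eqref{resp} by its positive part $K^+$. This function is $Cb^{1+\gamma}$-Lipschitz and equals $1$ at $s$, whence
\[
\bar K:=\int_0^tK^+(s')\,ds'\ge C^{-1}b^{-1-\gamma}.
\]
Also, $P_0(\Pi_s)$ is the value of $K$ at the final time, which is $t$, or $2t$ for the root. It is negligible because $s\in W_k$.

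Next we estimate $m$. Each server contributes a density bounded in absolute value by $w_k$. By \eqref{serve}, this density equals $w_k$ whenever the server has spin $+1$ and votes $+1$. A server also contributes an atom of absolute mass at most $2w_k$ at each of its flips from $+1$ to $-1$. The same absolute bounds, with $w_{k-1}$, hold for the points of $x-I_{k-1}$. By (i) and \eqref{sizes}, these points contribute total variation $o(\kappa_k)$. Together with (ii), this gives the required $O(\delta)$ bounds on $m$ and, in the same way, on the oscillation of $G$.

At least nine tenths of the servers have spin $+1$ throughout. By (iii), the densities of the servers contribute to $\int K^+dm$ at least
\[
\tfrac8{10}\delta\bar K-2\delta b^{-3}-2\delta b_{k+1}^{-1+2\gamma}.
\]
By (ii), their atoms contribute in absolute value at most
\[
\tfrac1{10}\delta\sum_J|J|\max_JK^+\le\tfrac1{10}\delta\bar K+C\delta b^{\gamma-3}.
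\]
Since $(1+\epsilon)(1-2\gamma)>1+\gamma$, all error terms are $o(\delta b^{-1-\gamma})$. For large $k$, the right side of \eqref{resp} is therefore at least $\frac12\delta\bar K\ge\delta b^{-2}=\kappa_k$.
\end{proof}

\subsection{Proof of Theorem \ref{loss}}

Let $k_0<k<L$ and $s\in W_k$. Let $\psi_1,\dots,\psi_n$, with $n=|I_{k-1}|$, be the values at time $s$ of the blocks of level $k$ that enter a given vote. If $\mathcal E_j$ is the exceptional event of Lemma \ref{step} for the $j$-th block, then
\[
\E(\psi_j\mid\psi_1,\dots,\psi_{j-1})\ge\kappa_k-2\PP(\mathcal E_j\mid\psi_1,\dots,\psi_{j-1}).
\]
By Markov's inequality, these conditional means add up to at least $n\kappa_k/2$, except with probability $4\kappa_k^{-1}\max_j\PP(\mathcal E_j)$. By the Azuma--Hoeffding inequality, $\sum_j\psi_j$ falls short of their sum by $n\kappa_k/2$ or more with probability at most $e^{-n\kappa_k^2/8}$. This is negligible by \eqref{sizes}. Thus
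\[
p_k\le b_k^{r+6}p_{k+1}+\text{negligible}.
\]
At level $L$ a calm block has $\psi=1$ at all times, so $p_L$ is negligible. The product $\prod_{j<k}b_j$ is bounded by a fixed power of $b_k$. Iteration therefore shows that $p_k$ is negligible, uniformly in $L$.

Now fix $k_0$ large and apply Lemma \ref{step} to the root $Q=Q_{k_0}$. Take $s=0$ in Case 1 and $s=t$ in Case 2. For every $L>k_0$,
\begin{equation}\label{gap}
\E\,\psi_Q(\si_s)\ge\kappa_{k_0}/2\ \text{ for }\eta^{L,+},\qquad
\E\,\psi_Q(\si_s)\le-\kappa_{k_0}/2\ \text{ for }\eta^{L,-}.
\end{equation}

It remains to read off this gap from $\nu S(t)$. Suppose that $\nu S(t)$ is Gibbs. By Section \ref{S2.3}, the conditional laws $\mu^{L,\pm}$ of $\si_t$ on $Q$, given $\si_t=\eta^{L,\pm}$ on $\La_L\setminus Q$, have a common limit. Let $P_t$ be the transition matrix of independent rate-one flips on $Q$. It is strictly positive and invertible.

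In Case 1, the law of $\si_0$ on $Q$ under the same conditioning is $\tilde\mu=\mu^{L,\pm}P_t^{-1}$. By Bayes' formula, the expectation in \eqref{gap} equals
\begin{equation}\label{ratio}
\frac{\sum_\xi\psi_Q(\xi)P_t(\xi,+)\tilde\mu(\xi)}{\sum_\xi P_t(\xi,+)\tilde\mu(\xi)} .
\end{equation}
In Case 2, average \eqref{gap} over $\eta'$ and let $\La'\uparrow\Z^d$. The bounds \eqref{gap} then hold for \eqref{ratio} with $\tilde\mu=\mu^{L,\pm}$. In both cases \eqref{ratio} has the same limit for the two signs as $L\to\infty$. This contradicts \eqref{gap}. \qed

\section{Discussion}\label{S7}

\subsection{Interpretation of the exponents}

A bounded function of $n$ noisy spins can amplify a common bias by a factor of order $\sqrt n$, and majority attains this order. This explains the exponent $1/2$. The extra power for the rates comes from conditioning on the future. Observing that a spin has not flipped gives information about all the spins on which its rate depends. A term with $n$ spins lets $n$ different sites report in this way on one block, and each report can carry the amplification $\sqrt n$.

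For small $\epsilon_0$, the rates in Case 2 satisfy the usual weak-dependence condition for exponential ergodicity \cite[Theorem I.4.1]{L}. So that condition does not guarantee the Gibbs property even for a short time.

\subsection{Open problems}

\begin{enumerate}
\item {\bf Reversible rates.} Theorem \ref{short} covers the Glauber rates \eqref{glauber} whenever $\|U'\|_{3/2}<\infty$. The optimality of $3/2$ is proved among general rates, and our example is not constructed to be reversible. Does reversibility allow a smaller exponent for $U'$? The exponent $1/2$ for $U$ is optimal in either setting.
\item {\bf Later times.} Beyond their short-time part, we have not extended the low-temperature loss and recovery results of \cite{EFHR} to infinite range. We also do not know whether the measures of Theorem \ref{loss} recover the Gibbs property.
\end{enumerate}

\end{document}
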